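# Typical BV homeomorphisms are singular: a short proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marchese proved that residually many BV homeomorphisms of the square map a null set onto a set of full measure. His proof rests on the Pratelli–Radici theorem on piecewise affine approximation of planar BV homeomorphisms. We give a one-page proof that replaces this theorem by the chain rule and Fubini's theorem. The proof works in every dimension, as Marchese conjectured the result should. A variant shows that the null set can be taken to have Hausdorff dimension zero.

## 1. Introduction

Let $d\ge2$ and $Q=(0,1)^d$, and write $|E|$ for Lebesgue measure. For $v\in L^1(Q)$ put
$$
V(v)=\sup\Big\{\int_Q v\,\operatorname{div}\phi\ :\ \phi\in C^1_c(Q,\mathbb R^d),\ \max_j|\phi_j|\le1\Big\}.
$$
This is finite exactly when $v\in BV(Q)$, and then $V(v)=\sum_j|D_jv|(Q)$. For a map $f=(f_1,\dots,f_d)$ put $V(f)=\sum_iV(f_i)$. When $d=2$, this is the variation $Var(f,Q)$ of [M].

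Fix $M>d$. Let $X$ be the set of homeomorphisms $f$ of $\overline Q$ that are the identity on $\partial Q$ and satisfy $V(f)<M$. Give $X$ the metric
$$
d_X(f,g)=\|f-g\|_\infty+\|f^{-1}-g^{-1}\|_\infty+\Big|\frac1{M-V(f)}-\frac1{M-V(g)}\Big|.
$$
A subset of $X$ is *residual* if it contains a countable intersection of dense open sets.

**Theorem 1.** *The maps $f\in X$ for which there is a Borel set $E\subset Q$ with $|E|=0$ and $|f(E)|=1$ form a residual subset of $X$.*

Such a map also sends the full-measure set $Q\setminus E$ onto a null set.

### Previous results

Hencl [H] constructed Sobolev homeomorphisms that map a null set onto a set of full measure. For $d=2$, Theorem 1 is the main theorem of Marchese [M], and his is the only earlier proof I know. Its density argument has three stages:

1. Approximate $f$ by a piecewise affine homeomorphism, with control of the variation. This is a deep planar theorem of Pratelli and Radici [PR1, PR2].
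2. Refine the triangulation and nearly fill each triangle with squares.
3. Insert in each square an explicit piecewise affine map, whose variation is computed piece by piece.

In [M, §5.1] Marchese conjectures the result for $d\ge3$. He suggests, without pursuing it, that approximation might be avoided by composing $f$ with his building block locally, near points of approximate continuity of $\nabla f$.

### What is new

Our proof needs none of the three stages and no local analysis of $f$. We compose $f$ with a single $C^1$ map that stretches a periodic family of thin slabs until they almost fill the cube. Averaged over all translations of the slabs, the stretching factor is $1$ at every point. So on average the composition costs almost no variation, however irregular $f$ is.

The argument is the same in every dimension, so it also proves the conjecture. Applied once in each coordinate direction, it gives a stronger statement, which appears to be new even in the plane.

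**Theorem 2.** *For residually many $f\in X$ there is a Borel set $E\subset Q$ of Hausdorff dimension zero with $|f(E)|=1$.*

Individual Sobolev homeomorphisms that map a set of dimension zero onto a set of positive measure were already known; see [DHR].

The reduction in Step 1 below and the idea of stretching thin slabs come from [M]. Choosing a good translate of a grid by averaging is a classical device, used for example in the Federer–Fleming deformation theorem [FF].

### The two facts about BV that we use

*Lower semicontinuity.* As a supremum of continuous linear functionals, $V$ is lower semicontinuous under uniform convergence.

*Chain rule.* If $f:\overline Q\to\mathbb R^d$ is continuous and BV, and $H\in C^1(\mathbb R^d)$, then
$$D_j(H\circ f)=\sum_i(\partial_iH\circ f)\,D_jf_i .$$
Indeed, this holds for the mollifications of $f$. These converge to $f$ locally uniformly, and their derivatives converge locally weakly\* with bounded mass, so the identity passes to the limit in distributions. (It is also a special case of [AFP, Theorem 3.96].) Writing $\mu_i=\sum_j|D_jf_i|$, so that $V(f)=\sum_i\mu_i(Q)$, we obtain
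$$
V(H\circ f)\le\sum_i\int_Q|\partial_iH\circ f|\,d\mu_i. \tag{1}
$$

## 2. Proof of Theorem 1

**Step 1: reduction to density.** For $\varepsilon>0$ let
$$
U_\varepsilon=\{f\in X:\ \text{there is an open } E\subset Q \text{ with } |E|<\varepsilon \text{ and } |f(E)|>1-\varepsilon\}.
$$
For open $E$, Fatou's lemma shows that $f\mapsto|f(E)|=\int_Q\mathbf 1_E\circ f^{-1}$ is lower semicontinuous on $X$. Hence $U_\varepsilon$ is open.

Suppose $f\in\bigcap_kU_{2^{-k}}$, with corresponding sets $E_k$. Then $E=\bigcap_m\bigcup_{k\ge m}E_k$ is a null Borel set. Its image $f(E)=\bigcap_m\bigcup_{k\ge m}f(E_k)$ has measure $1$, because each of these unions does. It therefore suffices to prove that every $U_\varepsilon$ is dense.

**Step 2: the stretching maps.** Fix $f\in X$ and $0<\delta<1$. Choose

- a continuous $1$-periodic function $w>0$ with $\int_0^1w=1$ and $\int_0^\delta w>1-\delta$;
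- a cutoff $\chi\in C^1_c((0,1)^{d-1})$ with $0\le\chi\le1$ and $\int\chi>1-\delta$;
- an integer $n\ge1/\delta$ with $\|\nabla\chi\|_\infty/n\le\delta$.

Write points as $(x,y)\in\mathbb R\times\mathbb R^{d-1}$. For $t\in[0,1]$ define
$$
u_t(x)=\int_0^x\big(w(nr+t)-1\big)\,dr,\qquad h_t(x,y)=\big(x+\chi(y)u_t(x),\ y\big).
$$
The function $x+u_t(x)$ is increasing and fixes every multiple of $1/n$, so $|u_t|\le1/n$. Thus $\|h_t-\mathrm{id}\|_\infty\le\delta$, and $h_t$ is the identity on $\partial Q$. The $x$-derivative of the first component of $h_t$ is
$$
a_t(x,y)=1-\chi(y)+\chi(y)\,w(nx+t)>0 .
$$
So $h_t$ maps each segment $[0,1]\times\{y\}$ increasingly onto itself. It is therefore a homeomorphism of $\overline Q$, with Jacobian $a_t$. The open set
$$S_t=\{(x,y)\in Q:\ nx+t\in(0,\delta)+\mathbb Z\}$$
satisfies, for every $t$,
$$
|h_t(S_t)|=\int_{S_t}a_t\ \ge\ \int\chi\cdot\int_0^\delta w\ >\ (1-\delta)^2. \tag{2}
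$$

**Step 3: averaging over $t$.** The maps $h_t\circ f$ and $f$ differ only in their first component. Apply (1) to $H(x,y)=x+\chi(y)u_t(x)$. Since $|u_t\nabla\chi|\le\delta$, we get
$$
V(h_t\circ f)\le B(t):=\int_Q a_t\circ f\,d\mu_1+(1+\delta)\sum_{i\ge2}\mu_i(Q).
$$
At every point $z\in Q$ we have $\int_0^1a_t(z)\,dt=1$ and $\int_0^1\mathbf 1_{S_t}(z)\,dt=\delta$. By Fubini's theorem,
$$
\int_0^1B(t)\,dt\le(1+\delta)V(f),\qquad \int_0^1|f^{-1}(S_t)|\,dt=\delta. \tag{3}
$$
Choose $t$ at which $B(t)+|f^{-1}(S_t)|$ is at most its mean. Put $g_\delta=h_t\circ f$ and $E_\delta=f^{-1}(S_t)$. Then $g_\delta$ is a homeomorphism of $\overline Q$ equal to the identity on $\partial Q$, and $E_\delta$ is open. By (2) and (3),
$$
V(g_\delta)+|E_\delta|\le(1+\delta)V(f)+\delta,\qquad |g_\delta(E_\delta)|>(1-\delta)^2. \tag{4}
$$

**Step 4: letting $\delta\to0$.** Both $h_t$ and $h_t^{-1}$ move points by at most $\delta$, and $f^{-1}$ is uniformly continuous. Hence $g_\delta\to f$ and $g_\delta^{-1}=f^{-1}\circ h_t^{-1}\to f^{-1}$ uniformly. Lower semicontinuity gives $\liminf V(g_\delta)\ge V(f)$, so (4) forces
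$$
V(g_\delta)\to V(f),\qquad |E_\delta|\to0,\qquad |g_\delta(E_\delta)|\to1 .
$$
Thus for small $\delta$ we have $V(g_\delta)<M$ and $g_\delta\in U_\varepsilon$, and $d_X(g_\delta,f)\to0$. So $U_\varepsilon$ is dense. ∎

This completes the proof of Marchese's theorem and of its extension to all dimensions. The remaining two sections are supplements.

## 3. Proof of Theorem 2

Fix $s>0$ and consider the Hausdorff content
$$\mathcal H^s_\infty(E)=\inf\Big\{\sum_j(\operatorname{diam}C_j)^s:\ E\subset\bigcup_jC_j\Big\}.$$
It suffices to show that residually many $f$ admit a Borel set $E^s$ with $\mathcal H^s_\infty(E^s)=0$ and $|f(E^s)|=1$. Indeed, residually many $f$ then do so for all $s=1/k$ simultaneously, and $E=\bigcap_kE^{1/k}$ is the required set.

Define $U^s_\varepsilon$ like $U_\varepsilon$, with $\mathcal H^s_\infty(E)<\varepsilon$ in place of $|E|<\varepsilon$. Since $\mathcal H^s_\infty$ is countably subadditive, Step 1 applies unchanged. It remains to prove that $U^s_\varepsilon$ is dense. The point is that $w$ may be chosen after $n$.

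Fix $f\in X$ and an integer $m\ge3$, and put $\delta=1/m$ and $I=(\delta,1-\delta)$. Choose, in this order,

- a cutoff $\chi\in C^1_c((0,1)^{d-1})$ with $0\le\chi\le1$ and $\chi=1$ on $I^{d-1}$;
- a positive multiple $n$ of $m$ with $\|\nabla\chi\|_\infty/n\le\delta$;
- a number $\eta\in(0,1)$ such that $(n+1)^d\,(\operatorname{diam}f^{-1}(C))^s<\varepsilon$ for every box $C\subset Q$ with sides at most $\eta$, which is possible because $f^{-1}$ is uniformly continuous;
- a continuous $1$-periodic function $w>0$ with $\int_0^1w=1$ and $\int_0^\eta w>1-\delta$.

Define $u_t$ and $h_t$ as before. The first estimate in (3) did not use the lower bounds on $\int\chi$ and $\int_0^\delta w$, nor the bound $V(f)<M$. So, given any BV homeomorphism of $\overline Q$, composing it with a suitable $h_t$ multiplies its variation by at most $1+\delta$. By symmetry, the same holds when any other coordinate plays the role of $x$.

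Do this successively in the $d$ coordinate directions, with parameters $t_1,\dots,t_d$. We obtain $g=h\circ f$, where $h$ is the composition of the $d$ stretching maps, and
$$
\|h-\mathrm{id}\|_\infty\le\sqrt d\,\delta,\qquad V(g)\le(1+\delta)^dV(f).
$$
As in Step 4, $g\in X$ for large $m$, and $d_X(g,f)\to0$ as $m\to\infty$.

The endpoints of $I$ are multiples of $1/n$, so $\sigma_i(x)=x+u_{t_i}(x)$ maps $I$ onto itself. Since $\chi=1$ on $I^{d-1}$, it follows that
$$h(z)=(\sigma_1(z_1),\dots,\sigma_d(z_d))\qquad\text{for } z\in I^d.$$
The set $T_i=\{x\in I:\ nx+t_i\in(0,\eta)+\mathbb Z\}$ is a union of at most $n+1$ open intervals of length at most $\eta$, and
$$|\sigma_i(T_i)|=|I|\int_0^\eta w>(1-2\delta)(1-\delta).$$
Let $E=f^{-1}(T_1\times\dots\times T_d)$. This set is open, and $\mathcal H^s_\infty(E)<\varepsilon$ by the choice of $\eta$. Moreover $|g(E)|>(1-2\delta)^d(1-\delta)^d$. Hence $g\in U^s_\varepsilon$ for large $m$. ∎

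## 4. Residual subsets of $X$ are dense

To conclude that the maps in Theorems 1 and 2 are dense, one needs $X$ to be a Baire space. In the arXiv version of [M] this is deduced from Proposition 2.1, which states that $d_X$ is complete. That statement needs a small correction.

Take a nonzero $\varphi\in C^1_c(Q)$ with small gradient, extend it $\mathbb Z^d$-periodically, and put $g_k(z)=z+k^{-1}\varphi(kz)e_1$. These maps and their inverses tend uniformly to the identity. On the other hand,
$$V(g_k)=d+\sum_{j\ge2}\int_Q|\partial_j\varphi|$$
is a constant in $(d,M)$, while $V(\mathrm{id})=d$. So $(g_k)$ is $d_X$-Cauchy and has no limit in $X$. The following statement is enough for Baire's theorem.

**Proposition 3.** *The space $X$ is nonempty and completely metrizable.*

*Proof.* The identity belongs to $X$. Let $Z=\{(f,v)\in X\times\mathbb R:\ V(f)\le v<M\}$, with the distance between $(f,v)$ and $(g,v')$ given by
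$$
\|f-g\|_\infty+\|f^{-1}-g^{-1}\|_\infty+\Big|\frac1{M-v}-\frac1{M-v'}\Big|.
$$
Along a Cauchy sequence in $Z$, the maps and their inverses converge uniformly to mutually inverse continuous maps $f$ and $f^{-1}$, equal to the identity on $\partial Q$. The second coordinates converge to some $v<M$, and $V(f)\le v$ by lower semicontinuity. So $Z$ is complete.

The map $f\mapsto(f,V(f))$ is an isometry of $X$ onto
$$\bigcap_k\{(f,v)\in Z:\ V(f)>v-1/k\}.$$
Each of these sets is open, again by lower semicontinuity. A $G_\delta$ subset of a complete metric space is completely metrizable, by Alexandrov's theorem. ∎
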